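\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\s}{\mathcal S}
\newcommand{\tts}{\widetilde{\mathcal S}}
\newcommand{\D}{\mathcal D}
\newcommand{\Cone}{\mathcal C^1}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\vb}{vb}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{problem}[lem]{Question}
\newtheorem*{proviso}{Proviso}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{The theorem of the complement without derivatives,\\ and Pfaffian closure}
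\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Theorem of the Complement of Fornasiero and Servi,
which extends theorems of Wilkie and of Karpinski and Macintyre to definably
complete fields. The proof uses no derivatives, measure or Baire category, and
it gives more: a family of \emph{continuous} functions, definable in a definably
complete field, generates an o-minimal structure as soon as its quantifier free
definable sets have uniformly finitely many definably connected components.
We also give a complete derivation of the o-minimality of the relative Pfaffian
closure.
\end{abstract}

\noindent\textit{Key words:} theorem of the complement; Charbonnel closure;
Pfaffian closure; definably complete structures; o-minimality.\\
\textit{MSC2020:} Primary 03C64; Secondary 58A17.

\tableofcontents

\section{Introduction}

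An expansion of an ordered field is o-minimal if its definable subsets of the
line are finite unions of points and intervals. A bound on the number of
connected components passes from a set to its projections, but not to its
complement. Controlling complements is therefore the main step from a
finiteness theorem to o-minimality.

In \cite{Wilkie}, building on \cite{Charb} and \cite{Maxwell}, Wilkie takes
this step for expansions of $\R$ by $\mathcal C^\infty$ functions. In
\cite{KM}, Karpinski and Macintyre only ask for a $\mathcal C^N$ description of
each basic set, for every~$N$. In \cite{FS}, Fornasiero and Servi allow certain
multi-valued functions, and replace $\R$ by any definably complete Baire
structure; see also \cite{FS11,Thesing}. They deduce that the relative Pfaffian
closure of an o-minimal structure is o-minimal, which extends results of
\cite{LR,Speiss,Frat}. Hieronymi \cite{Hier} later showed that the Baire
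assumption always holds.

These proofs of the Theorem of the Complement locate the boundary of a
projection by means of Jacobian determinants. This requires generic
differentiability, a version of Sard's Lemma, and a system of smooth
approximations with nested small parameters, which must be carried through each
operation on sets. One derivative is lost at each projection. In \cite{FS}, a
definable theory of Baire category takes the place of measure theory.

\bigskip

In Section~\ref{sec:complement} we give a proof which needs none of these
tools. We study continuous functions whose graph is merely \emph{contained} in
a nowhere dense set of the Charbonnel closure, and show that this property
passes from $f(x,y)$ to $\min_y f(x,y)$ (Lemma~\ref{lem:min}). The reason is
that, near a minimum, the equation
\[
f(x,y)=f(x,y+h)
\]
has a solution $y$ for every small $h>0$, by the intermediate value theorem.
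This equation replaces $\partial f/\partial y=0$. No regularity is lost, so the
step can be repeated, and it yields control of distance functions and hence of
boundaries. We obtain a necessary and sufficient condition for closure under
complement (Theorem~\ref{thm:main}), which contains Theorems 7.6, 7.7 and 7.35
of~\cite{FS}. As far as we know, the sufficiency of continuity is new even
over~$\R$.

The plan of proving a theorem of the boundary first is Wilkie's. The statements
about the Charbonnel closure in Subsections \ref{sub:charb} and~\ref{sub:thin}
are essentially known \cite{Charb,Maxwell,Wilkie,BS,FS}. We prove them here,
replacing measure and category by a finite count on a grid. That count is the
one behind Vitushkin's entropy estimates (see \cite{YC}).
Subsection~\ref{sub:compl} is a reduced form of the cell decomposition in
\cite[\S4]{Wilkie}, in which no function has to be shown continuous.

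In Section~\ref{sec:pfaff} we deduce the o-minimality of the relative Pfaffian
closure \cite[Theorem~9.9]{FS}. The finiteness theorem needed there is proved
in full, by Khovanskii's method \cite{Khov} as adapted in
\cite{Speiss,Frat,FS}.

\subsection{Notation}

We write $\K$ for an expansion of an ordered field. ``Definable'' refers to
$\K$ and allows parameters. A \emph{projection} is a projection $\pi$ onto an
initial block of coordinates (possibly all of them), and a \emph{box} is a
product of nonempty bounded open intervals. The closure and the boundary of $A$
are $\cl A$ and $\bd A$, the Euclidean norm is $|\cdot|$, and the zero set of
$f$ is $V(f)$. For $A\subseteq\K^n\times\K$ we put
\[
A_x:=\set{t:(x,t)\in A},\qquad A^t:=\set{x:(x,t)\in A},
\]
\[
I(A):=\set{x\in\K^n: A_x\text{ is infinite}}.
\]
We let $\acc_0A$ (resp.\ $\acc_\infty A$) be the set of $x\in\K^n$ each of
whose neighbourhoods meets $A^t$ for arbitrarily small (resp.\ large) $t>0$.

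\subsection{Definably complete structures}

\begin{proviso}
Throughout, $\K$ is \emph{definably complete}: each nonempty bounded definable
subset of $\K$ has a supremum in~$\K$.
\end{proviso}

The following is all the analysis that Section~\ref{sec:complement} uses.

\begin{fact}[\cite{Miller}]\label{fact}
The field $\K$ is real closed. Intervals are definably connected, so continuous
definable functions have the intermediate value property. The image of a closed
bounded definable set under a continuous definable map is closed and bounded.
\end{fact}

Thus a continuous definable function attains its minimum on a nonempty closed
bounded definable set. Restricting to closed boxes, we also get:
\begin{itemize}
\item[(P)] If $Z\subseteq\K^n\times\K^k$ is closed and definable, and
$|y|\le\beta(x)$ for all $(x,y)\in Z$, with $\beta:\K^n\to\K$ continuous and
definable, then $\pi(Z)$ is closed in~$\K^n$.
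\end{itemize}

\begin{dfn}
For definable $X\subseteq\K^n$, the number $\cc(X)\in\N\cup\set\infty$ of
definably connected components of $X$ is the supremum of the sizes of finite
families of pairwise disjoint nonempty definable clopen subsets of~$X$. We let
$\gamma(X)$ be the supremum of $\cc(X\cap L)$ over all affine subspaces~$L$.
\end{dfn}

Both $\cc$ and $\gamma$ are subadditive on finite unions. Moreover $\gamma$
does not increase under projections, affine intersections, or passing to
fibres. If $X\subseteq\K$ and $\cc(X)\le N$, then $X$ is a union of at most $N$
points and intervals.

\section{A theorem of the complement}\label{sec:complement}

We start with the terminology of \cite{Wilkie,FS}.

\begin{dfn}
A \emph{weak structure} is a sequence $\s=(\s_n)_{n\ge1}$, with $\s_n$ a family
of definable subsets of $\K^n$, which contains the zero sets of polynomials
over $\K$ and is stable under finite intersections, products and permutations
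of coordinates. It is \emph{o-minimal} if $\gamma(A)<\infty$ for all $A\in\s$,
and \emph{semi-closed} if each member is a projection of a closed member. Its
\emph{Charbonnel closure} $\tts$ is the least family containing $\s$ and stable
under finite unions, affine intersections, projections and topological closure.
\end{dfn}

\begin{proviso}
In this section $\s$ is a semi-closed o-minimal weak structure.
\end{proviso}

\begin{dfn}
A set is \emph{thin} if it is contained in a nowhere dense member of~$\tts$. A
function $\K^n\to\K$ is \emph{tame} if it is definable and continuous and its
graph is thin. We let $\D$ be the family of projections of zero sets of tame
functions.
\end{dfn}

Finite unions of thin sets are thin. Any continuous function $\K^n\to\K$ with
graph in $\tts$ is tame. Our goal is the following.

\begin{thm}\label{thm:main}
$\tts$ is closed under complement if and only if $\s\subseteq\D$. In that case
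$\tts$ consists exactly of the sets definable in the expansion of the field by
the members of~$\s$, and this expansion is o-minimal.
\end{thm}

Call a set $F\subseteq\K^m\times\K$ a \emph{local graph} if, near each of its
points, it coincides with the graph of a continuous function on an open subset
of~$\K^m$.

\begin{cor}\label{cor:adm}
Suppose that each member of $\s$ is a projection of a finite union of finite
intersections of sets $\set{x:(x,0)\in F}$, where the $F$ are closed local
graphs in~$\tts$. Then $\tts$ is closed under complement, is the smallest
structure containing~$\s$, and is o-minimal.
\end{cor}

Theorem 7.35 of \cite{FS} reaches this conclusion from the condition
``DAC$^N$ for all~$N$''. That condition requires such a description for every
$N$, with $F$ the graph of a $\mathcal C^N$ admissible correspondence. Such an
$F$ is a closed submanifold on which $\pi$ is a local diffeomorphism, hence a
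closed local graph. Theorem 7.6 of \cite{FS} is the case of graphs of
$\mathcal C^\infty$ functions. Theorem 7.7 of \cite{FS} is the
$\mathcal C^\infty$ case of the next statement.

\begin{cor}\label{cor:cont}
Let $\mathcal F$ be a family of continuous definable functions $\K^n\to\K$
\textup(for various $n$\textup), and let $\K_{\mathcal F}$ be the expansion of
the ordered field by~$\mathcal F$. Then $\K_{\mathcal F}$ is o-minimal if and
only if $\gamma(A)<\infty$ for every set $A$ which is quantifier free definable
in~$\K_{\mathcal F}$.
\end{cor}

\subsection{The Charbonnel closure}\label{sub:charb}

\begin{lem}\label{lem:charb}
$\tts$ is a semi-closed o-minimal weak structure.
\end{lem}

\begin{proof}
Let $\s'$ consist of the finite unions of projections of sets $\cl A\cap L$,
with $A\in\s$ and $L$ affine. As $\s$ is semi-closed,
$\s\subseteq\s'\subseteq\tts$. The family $\s'$ is stable under unions,
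projections, permutations and products. It is stable under intersections, since
an intersection is a projection of a product cut by a diagonal. It is
semi-closed, since after adding dummy coordinates the sets $\cl A\cap L$ in a
given union lie in the same space. It now suffices to show that
$\gamma(\cl A)<\infty$ for $A\in\s$. Indeed $\s'$ is then o-minimal, the
construction can be repeated, and $\tts=\s\cup\s'\cup\s''\cup\cdots$.

Let $A\in\s_n$. With $M$ ranging over $n\times n$ matrices, put
\[
A^*:=\set{(x,M,b,r,\varepsilon): x\in A,\ |x|^2<r,\ |Mx-b|^2<\varepsilon}.
\]
Since $p>0$ is equivalent to $\exists w\,(pw^2=1)$, this is a projection of a
member of~$\s$, and so $\gamma(A^*)<\infty$.

Let $L=\set{x:Mx=b}$, and let $C_1,\dots,C_k$ be a partition of $\cl A\cap L$
into nonempty definable clopen sets. Choose a ball $B=\set{x:|x|^2<r}$ meeting
every~$C_i$. The sets $C_i\cap\cl B$ are at positive distance from each other,
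so they have disjoint definable open neighbourhoods~$O_i$. The closed bounded
set $(\cl A\cap\cl B)\setminus\bigcup_iO_i$ misses $L$, so on it
$|Mx-b|^2\ge\varepsilon$ for some $\varepsilon>0$. The fibre of $A^*$ over
$(M,b,r,\varepsilon)$ is therefore covered by the~$O_i$. It meets each $O_i$,
because points of $A$ close to a point of $C_i\cap B$ belong to it. Hence
$k\le\gamma(A^*)$.
\end{proof}

Consequently, a set defined from members of $\tts$ and semialgebraic sets using
$\wedge$, $\vee$ and $\exists$ is in~$\tts$. We use this freely.

Given $A\in\tts_n$, write $A=\pi(Z)$ with $Z\in\tts$ closed, and put
\begin{equation}\label{eq:hat}
\hat A:=\set{(x,r):\exists y\,((x,y)\in Z\wedge|y|\le r)}\in\tts_{n+1}.
\end{equation}
By (P), $\hat A$ is closed. Its sections $\hat A^r$ increase with $r$ and have
union~$A$.

\subsection{Thin sets}\label{sub:thin}

\begin{lem}\label{lem:grid}
For all $n,N\in\N$ there is $M\in\N$ with the following property. Let
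$A\subseteq\K^n$ be definable and nowhere dense, with $\gamma(A)\le N$. If a
box is divided into $M^n$ boxes by cutting each side into $M$ equal parts, then
one of these boxes misses~$A$.
\end{lem}

\begin{proof}
Choose $m\in\N$ with $m^n>2^nN\bigl((m+2)^n-(m+1)^n\bigr)$, and let $M:=2m$.
After an affine change of coordinates the box is $(0,2m)^n$. Suppose that $A$
meets all its unit boxes.

A finite union of translates of $A$ is nowhere dense. So there is $v\in(0,1)^n$
such that no point $v+2k$, with $k\in\set{0,\dots,m}^n$, lies in~$A$. These
points are the vertices of a grid of $m^n$ closed cubes. Each cube
$v+2k+[0,2]^n$ contains the unit box $2k+(1,2)^n$, and hence meets~$A$.

In each cube select a minimal face $F$ meeting $A$ (possibly the cube itself).
Then $F$ is not a vertex, and $A\cap F$ lies in the relative interior of~$F$.
Thus $A\cap F$ is clopen in $A\cap L$, where $L$ is the affine span of~$F$.
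Distinct faces have disjoint relative interiors, so at most $N$ selected faces
have the same span. The faces of positive dimension have $(m+2)^n-(m+1)^n$
spans in all, and each face lies in at most $2^n$ cubes. This contradicts the
choice of~$m$.
\end{proof}

\begin{lem}\label{lem:thin}\leavevmode
\begin{enumerate}
\item If $E\in\tts_{n+1}$ and the sections $E^r$, $r>0$, are nowhere dense and
increase with $r$, then their union is nowhere dense.
\item A member of $\tts$ with empty interior is thin.
\item If $A\subseteq\K^{n+1}$ is thin, then so are $\acc_0A$ and
$\acc_\infty A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $M$ as in Lemma~\ref{lem:grid} for $n$ and $\gamma(E)$. If the union
were dense in a box, a single $E^r$ would meet all its $M^n$ parts.

(2) Apply (1) to the set $\hat A$ of~\eqref{eq:hat}.

(3) We may assume that $A$ is a nowhere dense member of $\tts$ contained in
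$\set{t>0}$. The substitution $t\mapsto1/t$ reduces the second assertion to the
first. The set $\acc_0A=\set{x:(x,0)\in\cl A}$ is closed and in~$\tts$. Suppose
that it contains a box~$Q$. Take $M$ for $n+1$ and $\gamma(A)$, and divide $Q$
into $M^n$ boxes~$Q_i$. Each set $\set{t>0:A^t\cap Q_i\ne\emptyset}$ is in
$\tts_1$ and accumulates at~$0$, so all these sets contain a common interval
$(0,\tau)$. Then $A$ meets all $M^{n+1}$ parts of $Q\times(0,\tau)$, contrary
to Lemma~\ref{lem:grid}.
\end{proof}

The semicontinuity argument in the next proof is a variant of the one in
\cite[Lemma~2.8]{DMS} and \cite[Theorem~4.1]{FS}.

\begin{lem}\label{lem:fibres}
Let $A\in\tts_{n+1}$. Then $I(A)\in\tts_n$, and $A$ is thin if and only if
$I(A)$ is thin.
\end{lem}

\begin{proof}
A fibre $A_x$ is infinite exactly when it has more than $\gamma(A)$ points, so
$I(A)\in\tts$. If $I(A)$ is thin, then $A$ has empty interior, and is thin by
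Lemma~\ref{lem:thin}(2).

Conversely, let $A$ be thin. We may assume that $A$ is closed. Put
$N:=\gamma(A)$, and let $E^r$ be the set of $x$ such that $A_x\cap[-r,r]$
contains $N+1$ points at mutual distance at least~$1/r$. These sets are
sections of a member of~$\tts$, they are closed by (P), and they increase
to~$I(A)$. By Lemma~\ref{lem:thin}(1) it suffices to show that no $E^r$
contains a box.

Suppose that $E^r$ contains a box $Q$, and let $h:=1/r$. For $x\in Q$, two of
the $N+1$ points lie in the same component of~$A_x$. So the closed definable
set
\[
Y:=\set{(x,y):|y|\le r,\ [y,y+h]\subseteq A_x}
\]
has nonempty fibres over~$Q$. Let $f(x):=\min Y_x$ and $s:=\sup_Qf$. The set
$U:=\set{x\in Q:f(x)>s-h/2}$ is nonempty, and it is open by (P) applied to
$Y\cap\set{y\le s-h/2}$. But $U\times[s,s+h/2]\subseteq A$, a contradiction.
\end{proof}

\subsection{Tame functions and the theorem of the boundary}

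\begin{lem}\label{lem:tame}\leavevmode
\begin{enumerate}
\item If $f$ is tame and $\lambda$ is a linear surjection, then $f\circ\lambda$
is tame.
\item If $f_1,\dots,f_k:\K^n\to\K$ are tame and $p:\K^{n+k}\to\K$ is continuous
and semialgebraic, then $p(x,f_1(x),\dots,f_k(x))$ is tame.
\item If $f:\K^n\times\K\to\K$ has thin graph and
$g(x)=\lim_{t\to+\infty}f(x,t)$ for all $x$, then $g$ has thin graph.
\item $\D$ contains the affine sets and is stable under finite unions, finite
intersections and projections.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Preimages of nowhere dense sets under linear surjections are nowhere dense.

(2) Let $T_i\in\tts$ be nowhere dense and contain the graph of~$f_i$. The graph
in question lies in
\[
G:=\set{(x,p(x,y_1,\dots,y_k)):(x,y_i)\in T_i\text{ for all }i}\in\tts.
\]
Since $I(G)\subseteq\bigcup_iI(T_i)$, Lemma~\ref{lem:fibres} shows that $G$ is
thin.

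(3) The graph of $g$ lies in $\acc_\infty\set{(x,z,t):z=f(x,t)}$.

(4) Add dummy variables by (1), and take products and sums of squares by~(2).
\end{proof}

We come to the main step. A set like $\acc_0W$ below is used in
\cite[\S4]{Wilkie} to detect where two branches of a set meet. Here it serves
to capture minima.

\begin{lem}\label{lem:min}
Let $f:\K^n\times\K\to\K$ be tame, and suppose that $f(x,y)\ge c(x)y^2$ for
some continuous definable $c>0$. Then $m(x):=\min_yf(x,y)$ exists and is tame.
\end{lem}

\begin{proof}
The sublevel sets of $f(x,\cdot)$ are closed and bounded, so the minimum
exists. For each $s$, the set $\set{m<s}=\pi\set{f<s}$ is open, and
$\set{m\le s}=\pi\set{f\le s}$ is closed by~(P). Hence $m$ is continuous.

Let $T\in\tts$ be nowhere dense and contain $\set{(x,z,y):z=f(x,y)}$. Put
\[
W:=\set{(x,z,h):\exists y\,((x,z,y)\in T\wedge(x,z,y+h)\in T)}\in\tts.
\]
The fibre $W_{(x,z)}$ is the set of differences of elements of $T_{(x,z)}$, so
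$I(W)\subseteq I(T)$. By Lemma~\ref{lem:fibres} the set $W$ is thin, and by
Lemma~\ref{lem:thin}(3) so is $\acc_0W$.

Fix $x$, and choose $y_0$ with $f(x,y_0)=m(x)$. For $h>0$, the function
$y\mapsto f(x,y+h)-f(x,y)$ is $\le0$ at $y_0-h$ and $\ge0$ at~$y_0$. It
therefore vanishes at some $y_h\in[y_0-h,y_0]$. Then $(x,f(x,y_h),h)\in W$, and
$f(x,y_h)\to m(x)$ as $h\to0$. Thus the graph of $m$ lies in $\acc_0W$.
\end{proof}

\begin{prop}\label{prop:dist}
If $A\in\D$ is nonempty, then $\dist(\cdot,A)^2$ is tame. In particular
$\cl A\in\D$.
\end{prop}

\begin{proof}
Write $A=\pi(V(f))$, with $f:\K^n\times\K^k\to\K$ tame. For $a,b\in\K$ and
$(u,v)\in\K^n\times\K^k$, put
\[
q:=|u|^2+\frac{|v|^2}{1+a^2},\qquad
\varphi(x,a,b,u,v):=q+b^2f(x+u,v)^2.
\]
By Lemma~\ref{lem:tame}, $\varphi$ is tame. It is at least
$|(u,v)|^2/(1+a^2)$, and after minimizing in some coordinates of $(u,v)$ the
same bound holds for the remaining ones. So $n+k$ applications of
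Lemma~\ref{lem:min} show that $m(x,a,b):=\min_{u,v}\varphi$ is tame.

Let $\mu(x,a):=\inf\set{q:f(x+u,v)=0}$, so that $m\le\mu$. Fix $x$, $a$ and
$\varepsilon>0$. On the closed bounded set $\set{(u,v):q\le\mu-\varepsilon}$,
the function $f(x+u,v)^2$ has a positive lower bound, so there
$\varphi\ge\mu$ for all large~$b$. Elsewhere $\varphi>\mu-\varepsilon$. This
proves the first of the equalities
\[
\lim_{b\to+\infty}m(x,a,b)=\mu(x,a),\qquad
\lim_{a\to+\infty}\mu(x,a)=\dist(x,A)^2.
\]
The second holds because $q$ decreases to $|u|^2$ for each fixed $(u,v)$. By
Lemma~\ref{lem:tame}(3), used twice, the continuous function
$\dist(\cdot,A)^2$ has thin graph. Its zero set is~$\cl A$.
\end{proof}

\begin{thm}[Theorem of the boundary]\label{thm:bd}
If $\s\subseteq\D$, then $\bd A$ is thin for every $A\in\tts$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tame}(4) and Proposition~\ref{prop:dist}, we have
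$\tts\subseteq\D$.

First let $A$ be closed and nonempty, and let $G$ be the graph of
$\dist(\cdot,A)^2$, which is thin. On any ball centred at a point of $\bd A$
this function takes the value $0$ and a positive value, hence all small
positive values. So $\bd A$ lies in the thin set $\acc_0G$.

For general $A$, the closed set $\hat A$ of \eqref{eq:hat} has thin boundary.
Any ball centred at a point of $\bd A$ contains points $a\in A$ and
$b\notin A$. For all large $r$ we have $(a,r)\in\hat A$ and
$(b,r)\notin\hat A$, so the segment joining them meets $\bd\hat A$. Hence
$\bd A$ lies in the thin set $\acc_\infty\bd\hat A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:compl}

If $\tts$ is closed under complement, then by Lemma~\ref{lem:charb} it is
closed under first order definitions. It is then the structure generated
by~$\s$, and it is o-minimal because $\gamma$ is finite on~$\tts_1$. Moreover
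the distance to a nonempty closed member of $\s$ has its graph in $\tts$, so
$\s\subseteq\D$ by semi-closedness.

Now assume $\s\subseteq\D$. Clearly $\tts_1$ is closed under complement.
Suppose that $\tts_1,\dots,\tts_n$ are, and let $A\in\tts_{n+1}$. Call
$X\in\tts_{n+1}$ \emph{settled} if $X\setminus A\in\tts$. A member of $\tts$
which is covered by finitely many settled sets is settled. We must show that
$\K^{n+1}$ is settled.

If $P\in\tts_{n+1}$ and each fibre $P_x$ is either contained in $A_x$ or
disjoint from it, then $P$ is settled, because
\begin{equation}\label{eq:settled}
P\setminus A=P\cap\bigl((\K^n\setminus\pi(P\cap A))\times\K\bigr).
\end{equation}

Let $F\in\tts_{n+1}$ and $0\le k\le\gamma(F)$. The condition that $F_x$ has at
least $k$ points is existential. So, by induction, the set $D_k$ of those $x$
for which $F_x$ has exactly $k$ points is in~$\tts_n$. These points cut
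$D_k\times\K$ into $k$ graphs and $k+1$ bands. Each of these pieces is in
$\tts$: it is defined by saying that $x\in D_k$ and that there are
$y_1<\dots<y_k$ in $F_x$ with respect to which $y$ has a prescribed position.
We call them the \emph{graphs} and \emph{bands} of~$F$. Together they cover the
complement of $I(F)\times\K$. By \eqref{eq:settled}, the graphs are settled.

\begin{claim}\label{cl:finite}
If $F\in\tts_{n+1}$ has finite fibres in the direction of some coordinate axis,
then $F$ is settled.
\end{claim}

Permuting the coordinates in both $F$ and $A$, we may take the last axis. Then
$F$ is the union of its graphs.

\begin{claim}\label{cl:cyl}
If $1\le j\le n$ and $E\in\tts_j$ is thin, then $E\times\K^{n+1-j}$ is settled.
\end{claim}

If $j=1$, then $E$ is finite and Claim~\ref{cl:finite} applies. Let $j>1$. By
Lemma~\ref{lem:fibres} and induction on $j$, the set $I(E)\times\K^{n+2-j}$ is
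settled. The part of $E\times\K^{n+1-j}$ over $\K^{j-1}\setminus I(E)$ is in
$\tts$ and has finite fibres in the $j$-th direction, so it is settled by
Claim~\ref{cl:finite}. This proves Claim~\ref{cl:cyl}.

\medskip

By Theorem~\ref{thm:bd} there is a thin $T\in\tts_{n+1}$ containing $\bd A$.
The bands of $T$ miss $\bd A$ and their fibres are intervals, so
\eqref{eq:settled} applies to them. The graphs of $T$ are settled too, and
$I(T)\times\K$ is settled by Lemma~\ref{lem:fibres} and Claim~\ref{cl:cyl}.
These finitely many sets cover~$\K^{n+1}$. \qed

\subsection{Continuous functions and admissible correspondences}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Suppose that $\gamma$ is finite on quantifier free definable sets. The zero
sets of the terms of $\K_{\mathcal F}$, with parameters, then form an o-minimal
weak structure $\s$ of closed sets. Each term is continuous and has its graph
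in~$\s$. So $\s\subseteq\D$, and Theorem~\ref{thm:main} applies.

Conversely, let $\K_{\mathcal F}$ be o-minimal. By cell decomposition
\cite{Dries}, the affine sections of a given $A$ are unions of boundedly many
cells. Each cell is definably homeomorphic to some $\K^d$, which is definably
connected in $\K$ because segments are.
\end{proof}

One lemma handles both correspondences and, in the next section, leaves.

\begin{lem}\label{lem:local}
Let $\delta\ge0$ be a tame function on $\K^n$ and
$\Omega:=\set{(x,t):|t|<\delta(x)}$. Let $F\in\tts$ be a local graph which is a
relatively closed subset of~$\Omega$. Then
$V(\delta)\cup\set{x:(x,0)\in F}$ is the zero set of a tame function.
\end{lem}

\begin{proof}
The set $F':=F\cup\set{(x,t):|t|=\delta(x)}$ is closed and has nonempty fibres.
Let $g(x):=\min\set{|t|:t\in F'_x}$, which has the required zero set. The sets
$\set{g\le s}$ are closed by~(P). The sets
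\[
\set{g<s}=\set{\delta<s}\cup\pi(F\cap\set{|t|<s})
\]
are open, because $F$ is a local graph. So $g$ is continuous. Since $F$ has
empty interior, it is thin. The graph of $g$ is covered by $F$, its reflection
in $t=0$, and the graph of~$\delta$, so $g$ is tame.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adm}]
Apply Lemma~\ref{lem:local} to $\delta=1$ and $F\cap\set{|t|<1}$. It shows that
$\set{x:(x,0)\in F}\in\D$. Hence $\s\subseteq\D$ by Lemma~\ref{lem:tame}(4).
\end{proof}

\section{Relative Pfaffian closure}\label{sec:pfaff}

\begin{proviso}
In this section $\K_0$ is an o-minimal reduct of $\K$ which expands the field.
Manifolds are definable, embedded and of class~$\Cone$.
\end{proviso}

In $\K_0$ we use $\Cone$ cell decomposition, definable choice and the fibre
dimension formula \cite{Dries}. In $\K$ we use the mean value theorem and the
implicit function theorem, which hold for definable $\Cone$ maps with their
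usual statements \cite{Miller,Servi}.

\subsection{Virtual Rolle leaves}

The following notions are those of \cite[\S9]{FS}.

\begin{dfn}
Let $\omega=\sum a_i\,dx_i$ be a nowhere zero $\Cone$ form on an open set
$U\subseteq\K^n$, both definable in~$\K_0$. A \emph{multi-leaf} with data
$(U,\omega)$ is a manifold $L\subseteq U$, closed in $U$, with
$T_xL=\ker\omega(x)$ for all $x\in L$.
\end{dfn}

\begin{dfn}
A \emph{weak cell} is a $\K_0$-definable set $C$ together with a
$\K_0$-definable diffeomorphism $\phi:C\to\K^d$. For $t>0$, put
$C[t]:=\set{x\in C:|\phi(x)|=t}$. A \emph{good twine} in $C$ is a
one-dimensional manifold $X\subseteq C$, closed in $C$, which carries a
definable $\Cone$ function without critical points. Its \emph{virtual boundary}
$\vb_C(X)$ is the upper limit, as $t\to+\infty$, of the number of points at
which $X$ meets $C[t]$ transversally.
\end{dfn}

\begin{dfn}\label{dfn:vrl}
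A multi-leaf $L$ with data $(U,\omega)$ is a \emph{virtual Rolle leaf} (VRL)
over $\K_0$ if the following holds for every $k\ge0$, every weak cell
$C\subseteq U\times\K^k$ and every good twine $X$ in~$C$: if $\pi^*\omega$
vanishes on no tangent line of $X$, then $X\cap(L\times\K^k)$ has at most
$\vb_C(X)$ points.
\end{dfn}

Let $\K_{i+1}$ be the expansion of $\K_i$ by all VRLs over~$\K_i$; as in the
induction in \cite{FS}, $\K_i$ takes the place of $\K_0$ in the definitions
above. The union of the $\K_i$ is the \emph{relative \textup(virtual\textup)
Pfaffian closure} of $\K_0$ in~$\K$.

\begin{thm}\label{thm:pfaff}
The relative Pfaffian closure of $\K_0$ in $\K$ is o-minimal.
\end{thm}

By a \emph{cylinder} we mean a set obtained by permuting the coordinates of
$L\times\K^k$, with $L$ a VRL over~$\K_0$. It is a multi-leaf for the
pulled-back data. We need the following finiteness statement, which is proved
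in Subsection~\ref{sub:khov}.

\begin{prop}\label{prop:khov}
Let $L_1,\dots,L_q\subseteq\K^n$ be cylinders, and let $(A_s)$ be a
$\K_0$-definable family of subsets of~$\K^n$. Then
$\cc(A_s\cap L_1\cap\dots\cap L_q)$ has a finite bound independent of~$s$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:pfaff}}

Each $\K_i$ is a reduct of $\K$, and a formula involves only finitely many
leaves. By induction it suffices to show that $\K_1$ is o-minimal.

Let $\s$ consist of the sets $X=A\cap L_1\cap\dots\cap L_q$, where $q\ge0$,
$A$ is $\K_0$-definable, and the $L_i$ are cylinders, with data
$(U_i,\omega_i)$. This is a weak structure which generates~$\K_1$. It is
o-minimal by Proposition~\ref{prop:khov}, applied to the family of affine
sections of~$A$.

Cells are locally closed. So any $\K_0$-definable $A$ is a finite union of sets
$\set{f_l=0,\ g_l\ne0}$, with $f_l,g_l:\K^n\to\K$ continuous and
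$\K_0$-definable. Hence $A=\pi(V(f))$, where
\[
f(x,y):=\prod_l\bigl(f_l(x)^2+(1-yg_l(x))^2\bigr).
\]
In describing $X$ we may assume $A\subseteq\bigcap_iU_i$. Then
$V(f)\cap\bigcap_i(L_i\times\K)$ is a closed member of $\s$ which projects
onto~$X$. So $\s$ is semi-closed. Also $f$ is tame, since its graph is in $\s$,
and so every $\K_0$-definable set is in~$\D$.

Let $L\subseteq\K^n$ be a cylinder with data $(U,\sum a_j\,dx_j)$. For each
$j$, let $e_j$ be the $j$-th basis vector, and put
\begin{gather*}
O_j:=\set{x\in U:a_j(x)\ne0},\qquad
\delta_j(x):=\min\bigl(1,\dist(x,\K^n\setminus O_j)\bigr),\\
F_j:=\set{(x,t):|t|<\delta_j(x),\ x+te_j\in L}\in\tts,
\end{gather*}
with $\delta_j=1$ if $O_j=\K^n$. If $|t|<\delta_j(x)$, then $x+te_j\in O_j$.
Inside $O_j$, the set $L$ is closed and is locally given by expressing $x_j$ as
a continuous function of the other coordinates. So Lemma~\ref{lem:local}
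applies to $\delta_j$ and $F_j$, and gives $(\K^n\setminus O_j)\cup L\in\D$.
Intersecting with $O_j$ and taking the union over $j$, we get $L\in\D$. Thus
$\s\subseteq\D$, and $\K_1$ is o-minimal by Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition~\ref{prop:khov}}\label{sub:khov}

We first prove the usual uniqueness property of integral manifolds.

\begin{lem}\label{lem:unique}
Let $L$ be a multi-leaf with data $(U,\omega)$, and let $Y\subseteq U$ be a
manifold on whose tangent spaces $\omega$ vanishes. Then $Y\cap L$ is clopen
in~$Y$.
\end{lem}

\begin{proof}
It is closed in $Y$ because $L$ is closed in~$U$. Let $p\in Y\cap L$. After
permuting coordinates and dividing by a coefficient,
$\omega=dx_n-\sum_{i<n}b_i\,dx_i$ near $p$, with $b_i$ of class~$\Cone$. Near
$p$, the set $L$ is a graph $x_n=\theta(x')$, and
$\partial_i\theta(x')=b_i(x',\theta(x'))$. For $u(x):=x_n-\theta(x')$ we have
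\[
du-\omega=\sum_{i<n}\bigl(b_i(x',x_n)-b_i(x',\theta(x'))\bigr)\,dx_i,
\]
and near $p$ these coefficients are bounded by a constant multiple of~$|u|$.

Let $\psi$ be a local parametrization of $Y$ with $\psi(0)=p$, and let
$w:=u\circ\psi$. Then $w(0)=0$. Since $\psi^*\omega=0$, there is $c>0$ such
that $|\nabla w|\le c|w|$ near~$0$. Let $M$ be the maximum of $|w|$ on a small
closed ball about $0$ of radius $\rho<1/c$. The mean value theorem gives
$M\le c\rho M$, so $M=0$. Hence $L$ contains a neighbourhood of $p$ in~$Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:khov}]
Let $(U_i,\omega_i)$ be the data of~$L_i$. We may assume that
$A_s\subseteq\bigcap_iU_i$. We use induction on $q$ and, for fixed $q$, on
$d:=\max_s\dim A_s$.

Decompose the total space of the family into $\Cone$ cells. By subadditivity of
$\cc$ we may treat each cell separately, and those with fibres of dimension
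less than $d$ are covered by induction. So we may assume that each nonempty
$A=A_s$ is a weak cell of dimension $d$, with $\phi:A\to\K^d$ definable in
$\K_0$ uniformly in~$s$. Decomposing once more, we may also assume that each
subfamily of $\omega_1,\dots,\omega_q,dx_1,\dots,dx_n$ has a rank on $T_xA_s$
which is independent of $(s,x)$. (The new fibres of dimension $d$ have the same
tangent spaces as the old ones.)

Put $X:=A\cap L_1\cap\dots\cap L_q$. If $q=0$ or $d=0$, then $\cc(X)\le1$.
Otherwise there are three cases.

\smallskip
\textsc{Case 1.} The $\omega_i$ are dependent on~$A$. Renumber them so that
$\omega_1,\dots,\omega_r$, with $r<q$, form a basis of their span on~$A$. Then
$Y:=A\cap L_1\cap\dots\cap L_r$ is a manifold, and every $\omega_i$ vanishes on
its tangent spaces. By Lemma~\ref{lem:unique}, $X$ is clopen in~$Y$. So
$\cc(X)\le\cc(Y)$, which is bounded by induction on~$q$.

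\smallskip
\textsc{Case 2.} The $\omega_i$ are independent on $A$, and $q<d$. Identify $A$
with $\K^d$ through $\phi$, and the $\omega_i$ with vector fields $v_i$
on~$\K^d$. Then $X$ is a closed submanifold of $\K^d$, whose normal space at
$x$ is spanned by the $v_i(x)$. For $a\in\K^d$ let
\[
B(a):=\set{x\in\K^d:a-x\in\operatorname{span}(v_1(x),\dots,v_q(x))}.
\]
The $\K_0$-definable set $\set{(x,a):x\in B(a)}$ has dimension $d+q<2d$. So
$\dim B(a)<d$ for some $a$, which we choose $\K_0$-definably in~$s$. Every
nonempty definable clopen subset of $X$ has a point nearest to $a$, and that
point lies in $B(a)$. Hence $\cc(X)\le\cc(X\cap B(a))$, which is bounded by
induction on~$d$.

\smallskip
\textsc{Case 3.} The $\omega_i$ are independent on $A$, and $q=d$. Then
$Y:=A\cap L_1\cap\dots\cap L_{q-1}$, if nonempty, is a one-dimensional manifold
closed in $A$, and $\omega_q$ vanishes on none of its tangent lines. By
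constancy of ranks there is $j$ such that $\omega_1,\dots,\omega_{q-1},dx_j$
are independent everywhere on~$A$. So $x_j$ has no critical point on $Y$, and
$Y$ is a good twine in~$A$. By Definition~\ref{dfn:vrl}, $X=Y\cap L_q$ has at
most $\vb_A(Y)$ points. A point at which $Y$ meets $A[t]$ transversally is
isolated in $Y\cap A[t]$. Therefore
\[
\vb_A(Y)\le\sup_{t>0}\cc\bigl(A[t]\cap L_1\cap\dots\cap L_{q-1}\bigr).
\]
This is bounded by induction on $q$, applied to the family $(A_s[t])_{s,t}$.
\end{proof}

\section{Conclusion}

The applications to Pfaffian chains and to effective bounds in
\cite[\S8, \S10]{FS} have not been revisited here. Corollary~\ref{cor:cont} and
Theorem~\ref{thm:pfaff} can be substituted for the o-minimality theorems used
there. Theorem~\ref{thm:main} determines when $\tts$ itself is a structure, but
our argument does not answer the following question.

\begin{problem}
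Let $\s$ be a semi-closed o-minimal weak structure with $\s\not\subseteq\D$.
Must the first order structure generated by $\s$ still be o-minimal?
\end{problem}

\end{document}
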